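# Exact theory of noise-induced suppression and enhancement of deterministic diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact formula for the diffusion coefficient of a lifted linear map with noisy slopes and noisy shifts. For almost every slope we prove that suppression and enhancement of diffusion alternate infinitely often as the noise tends to zero, and we find the sharp envelope of these oscillations. Averaging the unperturbed coefficient over the noise typically leaves an error of the order of this envelope. A corrected average is accurate to second order, up to logarithms. We also obtain the weak-noise laws at integer slopes and the approach to the random walk limit.

---

How noise changes the transport generated by a chaotic map is a long-standing question. Geisel and Nierwetberg, and later Reimann, studied it near the onset of diffusion [1]. Away from the onset, the unperturbed diffusion coefficient can be a fractal function of the parameters [2]. In this regime Klages [3] simulated a noisy piecewise linear map and found suppression and enhancement of diffusion. He explained them by an averaging approximation, without an error bound, and conjectured that they are typical.

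Later exact work mostly concerns static parameter changes. Groeneveld and Klages [4] expressed the unperturbed coefficient through the orbit of a cell boundary, and Koza [5] used their formula at Markov slopes. Keller, Howard and Klages [6] bounded the response to a change of size $d$ by $O(d\ln^2d)$, with finer results for a static bias at integer slopes. For averages of observables in unimodal families, the static response obeys a central limit theorem [7] and a law of the iterated logarithm [8]. Both relate the response to a random walk along the critical orbit and use Schnellmann's invariance principle [9], an idea we borrow. For noisy maps there are explicit invariant densities [10], zero-noise convergence rates for densities [11], and computer-assisted proofs that a variance can depend non-monotonically on the noise [12].

Here we solve the noisy model of Ref. [3] and determine its response to weak noise. We first state the results, then prove them, and finally treat the stochastic limit.

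Write the position as $x_n=N_n+y_n$, with cell index $N_n\in\mathbb Z$ and $y_n\in I=[-\frac12,\frac12]$. The dynamics is

$$x_{n+1}=N_n+a_ny_n+b_n,\qquad a_n=a+d\xi_n,\quad b_n=d\eta_n, \tag{1}$$

where $a>2$ and $0\le d<a$. The pairs $(\xi_n,\eta_n)\in[-1,1]^2$ are independent and identically distributed, and not almost surely zero. Their law is invariant under a sign change of either component. This includes the uniform and dichotomous noisy slopes ($\eta=0$) and noisy shifts ($\xi=0$) of Ref. [3]. A half-integer position may be assigned to either adjacent cell, by any rule that does not anticipate the noise.

Let $E$ denote the noise average. Let $\langle\cdot\rangle$ also include an average over an initial density of bounded variation on $I$. The diffusion coefficient is

$$D(a,d)=\lim_{n\to\infty}\frac{\langle x_n^2\rangle-\langle x_n\rangle^2}{2n},\qquad D_0=D(a,0). \tag{2}$$

For noisy slopes, the approximation of Ref. [3] is

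$$D_{\rm app}(a,d)=E\,D(a+d\xi_0,0). \tag{3}$$

We call the orbit starting from $N_0=0$, $y_0=\frac12$ the *boundary orbit*. Put $A_n=a_0\cdots a_{n-1}$, $A_0=1$, and $r=E[1/a_0]$.

**(A) Exact solution.** If $r<\frac12$, the limit (2) exists and is positive. In terms of the boundary orbit,

$$D(a,d)=\frac{1-r}{6}\,\frac{\sum_{n\ge0}E\big[A_n^{-1}(N_n-\frac12)^3\big]}{\sum_{n\ge0}E\big[A_n^{-1}y_n\big]}. \tag{4}$$

At $d=0$ this is equivalent to the unbiased formula of Ref. [4].

For the next results, let bars denote the unperturbed boundary orbit, and define

$$S=\sum_{n\ge0}a^{-n}\bar y_n\ge\frac{a-2}{2(a-1)},\qquad \zeta=\frac1S\sum_{n\ge0}a^{-n}(\xi_n\bar y_n+\eta_n). \tag{5}$$

Set $L=L_1=\ln(1/d)$, $L_{i+1}=\ln L_i$, and $\Gamma(d)=d\sqrt{L_1L_2L_3L_4}$.

**(B) Typical slopes.** For Lebesgue almost every $a>2$, and every noise law as above,

$$\limsup_{d\to0}\frac{D(a,d)-D_0}{\Gamma(d)}=-\liminf_{d\to0}\frac{D(a,d)-D_0}{\Gamma(d)}=\frac{4D_0}{a\ln a}\,E|\zeta|>0. \tag{6}$$

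Suppression and enhancement therefore alternate infinitely often. For this family of maps, this proves the conjecture of Ref. [3].

**(C) Averaging.** For almost every $a>2$ and noisy slopes,

$$\limsup_{d\to0}\frac{|D(a,d)-D_{\rm app}(a,d)|}{\Gamma(d)}=\frac{4D_0}{a\ln a}\,\sup_{v>0}\big|E|\zeta-v|-E|\xi_0-v|\big|>0. \tag{7}$$

Thus Eq. (3) is typically not exact to leading order. In contrast, for almost every $a>2$ and every noise law as above,

$$D(a,d)=E\,D(a+d\zeta,0)+O(d^2L^5). \tag{8}$$

**(D) Integer slopes.** For odd $a\ge3$, weak noise always suppresses diffusion:

$$D(a,d)-D_0=-\frac{(a-1)^2}{2a\ln a}\,E|\Theta|\;dL+O(d),\qquad \Theta=\sum_{n\ge0}a^{-n}\Big(\eta_n+\frac{\xi_n}2\Big). \tag{9}$$

For even $a\ge4$, it always enhances diffusion:

$$D(a,d)-D_0=d\,p(d)+O(d^2L^5),\qquad p(d/a)=p(d)\ge\frac{a-1}{4a}E|\zeta|>0. \tag{10}$$

The bounded function $p$ is given explicitly in the proof.

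We begin with the proof of (A). For a function $\rho$ on $I$, extended by zero, let $\|\rho\|$ be its total variation on the line. Define

$$\mathcal P_t\rho(y)=E\sum_{k\in\mathbb Z}\frac{e^{tk}}{a_0}\,\rho\Big(\frac{y+k-b_0}{a_0}\Big),\qquad y\in I.$$

This operator is analytic in $t$, and $\int\mathcal P_t^n\rho=\langle e^{tN_n}\rangle$ for the initial density $\rho$.

Stretching a density divides its variation by $a_0$. Wrapping it onto the circle does not increase the variation. Cutting the circle open adds at most twice the supremum norm, which is at most the variation plus $2|\int\rho|$. Hence, as in Ref. [6] for fixed slopes,

$$\|\mathcal P_0\rho\|\le2r\|\rho\|+2\Big|\int\rho\,\Big|. \tag{11}$$

Since $\mathcal P_0$ preserves integrals, it has a simple eigenvalue 1 and a spectral gap. For small complex $t$, analytic perturbation theory [13] gives

$$\int\mathcal P_t^n\rho=\lambda(t)^n\nu_t(\rho)+O(\gamma^n\|\rho\|), \tag{12}$$

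with $\gamma<1$, $\nu_t\mathcal P_t=\lambda\nu_t$ and $\nu_0(\rho)=\int\rho$. Reflection symmetry makes $\lambda$ even, so we write $\ln\lambda=Dt^2+O(t^4)$. Differentiating Eq. (12) gives $\langle N_n\rangle=O(1)$ and $\langle N_n^2\rangle=2Dn+O(1)$. Thus $D$ is the limit (2).

For small real $t>0$, let $F(x)$ be $\nu_t$ applied to the function $y\mapsto\sum_ke^{tk}\mathbf 1\{y+k\le x\}$. Then $F$ is locally bounded, is not identically zero, and satisfies $F(x+1)=e^tF(x)$. Applying $\nu_t\mathcal P_t=\lambda\nu_t$ to the indicator of $[y',y]\subset I$ gives

$$\lambda[F(y)-F(y')]=E\,a_0^{-1}[F(a_0y+b_0)-F(a_0y'+b_0)].$$

Here $\nu_t$ commutes with $E$ because, by Eq. (12), it is a limit of integral functionals, uniformly on bounded sets.

It follows that $\lambda F(y)-E\,a_0^{-1}F(a_0y+b_0)$ equals a constant $c_t$ on the *closed* cell $I$. Iteration along any orbit yields

$$F(x_0)=c_t\sum_{n\ge0}\lambda^{-n-1}E[A_n^{-1}e^{tN_n}]. \tag{13}$$

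The remainder vanishes for small $t$, since $EA_n^{-1}=r^n$ and $N_n=O(n)$. In particular $c_t\ne0$.

The point $x_0=\frac12$ belongs to two cells. Starting in the left cell gives the boundary orbit. Starting in the right cell gives, in law, its mirror image, with indices $1-N_n$. Equating the two versions of Eq. (13) gives

$$\sum_{n\ge0}\lambda(t)^{-n}E[A_n^{-1}\sinh(tm_n)]=0,\qquad m_n=N_n-\tfrac12. \tag{14}$$

Put $q_n=E[A_n^{-1}m_n]$ and $Q=\sum nq_n$. The terms of order $t$ and $t^3$ are

$$\sum q_n=0,\qquad DQ=\tfrac16\sum E[A_n^{-1}m_n^3]. \tag{15}$$

By Eq. (1) and the symmetry of $\eta$,

$$q_{n+1}=rq_n+E[A_n^{-1}y_n]-E[A_{n+1}^{-1}y_{n+1}].$$

Multiplying by $n+1$ and summing gives

$$(1-r)Q=S_d:=\sum E[A_n^{-1}y_n]\ge\frac{1-2r}{2(1-r)}>0.$$

This proves Eq. (4).

Suppose $D=0$. Then $\langle N_n^2\rangle$ is bounded, so Eq. (12) forces $|\lambda(it)|=1$ for small real $t$. As $\lambda(it)$ is real, $\lambda\equiv1$. Equation (14) then says that the measure placing weight $A_n^{-1}$ at each $m_n$, averaged over the noise, is symmetric. But its mass at $-\frac12$ is at least 1, while its mass at $\frac12$ is at most $r/(1-r)<1$. This contradiction completes (A).

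To expand Eq. (4) for weak noise, we need some auxiliary functions of the unperturbed map. From now on $c,C>0$ denote constants independent of $d$. Let $N_j(x)$ be the cell index of the $j$th unperturbed iterate of $x$, and let $\kappa=1-1/a$. Telescoping Eq. (1) shows that $\kappa\sum_ja^{-j}N_j(x)=x$. Define

$$W(n,N)=\tfrac16(N-\tfrac12)^3-D_0n(N-\tfrac12),\qquad U_n(x)=\kappa\sum_{j\ge0}a^{-j}W(n+j,N_j(x)). \tag{16}$$

With $\mu_j(u)=N_j(\frac12+u)-\frac12$, define also

$$T(u)=\frac\kappa2\sum_{j\ge0}a^{-j}[\mu_j(u)^2-\mu_j(0)^2],\qquad R(u)=U_0(\tfrac12+u).$$

Expanding Eq. (13) in $t$ at $d=0$ shows that these series do not depend on how half-integers are assigned to cells. Thus $T$ is even, $R$ is odd, and $U_0(\frac12)=0$. For integers $N,G$ and $y\in I$, the definitions give

$$U_n(N+y)=\kappa W(n,N)+a^{-1}U_{n+1}(N+ay), \tag{17}$$

$$U_n(\tfrac12+G+u)-U_n(\tfrac12+G)=(\tfrac12G^2-D_0n)u+GT(u)+R(u). \tag{18}$$

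If $\frac12-h$ visits the cells $\bar N_0,\dots,\bar N_{i-1}$, the first $i$ terms of $T(-h)$ cancel. Expanding the remaining squares gives

$$T(h)=-\bar N_ih+a^{-i}\big[T(\bar y_i-\tfrac12-a^ih)-T(\bar y_i-\tfrac12)\big]. \tag{19}$$

For $|x|\le C(n+1)$ and $0<h\le C$ we also have

$$|U_n(x+h)-U_n(x)|\le Ch\,(n+1+|\ln h|)^2. \tag{20}$$

To prove this, cut $[x,x+h]$ at the half-integers, set complete cells aside, and map the other pieces forward using Eq. (17). Repeat this $i$ times. Each piece produces at most two incomplete pieces, so at most $2^{i+1}$ remain, each with weight $a^{-i}$. The weights of the complete cells sum to at most $h$. By Eq. (18), every increment involved is $O((n+i+1)^2)$. Choosing $i=O(1+|\ln h|)$ with $(2/a)^i\le h$ proves Eq. (20). By Eq. (18), the same bound with $n=0$ holds for $T$ and $R$.

Now consider the noisy boundary orbit. Equation (15) can be written as

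$$D-D_0=\frac{1-r}{\kappa S_d}\,E\Sigma,\qquad \Sigma=\kappa\sum_{n\ge0}A_n^{-1}W(n,N_n). \tag{21}$$

Let $\hat x_n=N_{n-1}+ay_{n-1}=x_n+O(d)$. For any $k\ge0$, Eq. (17) gives the exact identity

$$\Sigma=\kappa\sum_{n<k}\frac{W(n,N_n)}{A_n}+\frac{U_k(x_k)}{A_k}+\sum_{n>k}\frac1{A_{n-1}}\Big[\frac{U_n(x_n)}{a_{n-1}}-\frac{U_n(\hat x_n)}a\Big]. \tag{22}$$

Each bracket is $O(d(n+L)^3)$ by Eq. (20).

We first apply this identity to slopes satisfying

$$\delta_n:=\tfrac12-|\bar y_n|\ge cn^{-2}\qquad(n\ge1). \tag{23}$$

Even integers satisfy this condition, and we show below that almost every slope does.

Fix $\beta\ge1$ bounding the random variable $|\zeta|$. To include static perturbations, we estimate $\Sigma$ for arbitrary sequences with $|\xi_n|,|\eta_n|\le\beta$. Put $\Lambda=2\beta/(\kappa S)>\beta$ and $s_n=a^{n-1}Sd$. Let $k$ be the first $n\ge1$ with $\delta_n\le\Lambda s_n$, and set

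$$s=s_k,\qquad v=\delta_k/s\in(0,\Lambda].$$

Then $ck^{-2}\le s\le C$. Consequently $k=L/\ln a+O(\ln L)$ and $cd\le a^{-k}\le CdL^2$.

As long as the noisy and unperturbed orbits have visited the same cells,

$$x_n-\bar x_n=dA_n\sum_{i<n}A_{i+1}^{-1}(\xi_i\bar y_i+\eta_i).$$

For small $d$ and $n\le k$, the right side is smaller than $\Lambda s_n$ in modulus. By induction the cells agree at all times $n<k$, and

$$x_k=\bar x_k+s\zeta+O(dL),\qquad \sum A_n^{-1}y_n=S+O(dL^2).$$

The last sum in Eq. (22) is $O(d^2L^5)$. Its first two terms would add up to $U_0(\frac12)=0$ if $A_n$ were $a^n$ and $x_k$ were $\bar x_k$. We therefore insert

$$A_n^{-1}=a^{-n}\Big[1-\frac da\sum_{i<n}\xi_i+O(n^2d^2)\Big]\qquad(n\le k)$$

and use Eq. (20). This gives $\Sigma=\ell+S\Phi(\zeta)+O(d^2L^5)$, where $\ell=O(d)$ is linear in the $\xi_i$ and

$$\Phi(z)=\frac{U_k(\bar x_k+sz)-U_k(\bar x_k)}{Sa^k}=O(dL^2). \tag{24}$$

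For random sequences, $E\ell=0$. For the constant sequence $\xi_n=z$, $\eta_n=0$, we have $\zeta=z$. Equation (21) applies in both cases and gives

$$\begin{aligned}D(a,d)&=D_0+E\Phi(\zeta)+O(d^2L^5),\\ D(a+dz,0)&=D_0+\Phi(z)+\ell'z+O(d^2L^5),\end{aligned} \tag{25}$$

uniformly for $|z|\le\beta$, with $\ell'$ independent of $z$. Averaging the second line over the law of $\zeta$ proves Eq. (8) whenever condition (23) holds.

We can now prove (D). For even $a$, we have $\bar x_n=a/2$ for $n\ge1$, and $S=\frac12$. Equation (17) pulls $\Phi$ back to time 1:

$$\Phi(z)=\frac2a\big[U_1(a/2+dz/2)-U_1(a/2)\big].$$

Only the even part of $\Phi$ survives averaging over the symmetric variable $\zeta$. By Eq. (16), $E\Phi(\zeta)=d\,p(d)$, where

$$p(d)=\frac{(a-1)^2}{2a^2d}\,E\,\tau(d\zeta/2),\qquad \tau(h)=\sum_{j\ge0}a^{-j}N_j(h)^2.$$

For $h\in I$ we have $\tau(ah)=a\tau(h)$. Since $N_j^2\ge|N_j|$, we also have $\tau(h)\ge|h|/\kappa$. This proves Eq. (10).

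For odd $a$, put $g=(a-1)/2$. Assign half-integers to cells by a fair coin after time 0. Write $x_n=\frac12+G_n+u_n$ and $y_n=u_n-\sigma_n/2$, starting from $G_0=u_0=0$ and $\sigma_0=-1$. For $n\ge1$, $\sigma_n$ is the sign of $u_n$, chosen by the coin if $u_n=0$. Equation (1) becomes

$$G_{n+1}=G_n-g\sigma_n,\qquad u_{n+1}=a_nu_n+d(\eta_n-\sigma_n\xi_n/2).$$

This holds while $|u_n|<1$, hence up to a deterministic time $K=L/\ln a+O(1)$. By symmetry, the variables $\eta_n-\sigma_n\xi_n/2$ are independent copies of $\eta_0+\xi_0/2$. Therefore

$$a^{-n}E|u_n|=(d/a)E|\Theta|+O(da^{-n}+d^2L).$$

The law of $(G_n-g,u_n,y_n)_{1\le n\le K}$ is invariant under an overall sign change. In particular, $S_d=\frac12+O(d)$.

Equation (22) with $k=0$ now gives

$$\Sigma=\sum_{n=1}^Ka^{-n}[U_n(x_n)-U_n(\hat x_n)]+O(d),\qquad \hat x_n=\tfrac12+G_n+au_{n-1}.$$

Insert Eq. (18). Its linear terms contribute $O(d)$. On averaging, symmetry removes $R$ and replaces the coefficient $G_n$ of $T$ by $g$. Equation (19) with $i=1$ gives $T(au)/a=T(u)+g|u|$ for $|u|\le1$. The sum therefore telescopes to

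$$E\Sigma=ga^{-K}E\,T(u_K)-g^2\sum_{n<K}a^{-n}E|u_n|+O(d)=-\frac{g^2}{a}Kd\,E|\Theta|+O(d).$$

Together with Eq. (21), this proves Eq. (9).

For (B) and (C), we return to condition (23) and evaluate $\Phi$ more precisely. Let $j=\max(2,\lceil\log_a(1/s)\rceil)$. We claim that

$$T(u)=-\bar N_j|u|+O(s\ln^2j)\qquad(|u|\le2\Lambda s).$$

This is immediate for bounded $j$. For large $j$, take $i=j-\lceil3\log_aj\rceil$. Then $a^i|u|=O(j^{-3})$, so condition (23) allows us to use Eq. (19). Its last term is $O(s\ln^2j)$ by Eq. (20), and $\bar N_i=\bar N_j+O(\ln j)$. This proves the claim.

Write $\bar x_k=\frac12+G\pm sv$, with $G=\bar N_k+O(1)$, and insert Eq. (18) into Eq. (24). For any symmetric random variable $X$ with $|X|\le\beta$, the linear term averages to zero and $R$ contributes $O(dj^2)$. Hence

$$E\Phi(X)=-\frac da\,\bar N_k\bar N_j\,\big(E|X-v|-v\big)+O\big(d|\bar N_k|\ln^2j+dj^2\big). \tag{26}$$

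The response is thus a product of two displacements. The boundary orbit travels a distance $\bar N_k$ before the noise splits it at a cell boundary. The two parts then retrace the boundary orbit in opposite directions for about $j$ steps.

To control this product, let $\phi(n)=2\sqrt{D_0n\ln\ln n}$. We show that, for almost every $a>2$ and every small $\varepsilon>0$, the following hold.

1. $\inf_{n\ge1}n^{1+\varepsilon}\delta_n>0$.
2. For all large $n$ and all $h\in[n^{-1+2\varepsilon},\frac18]$, some $k\in(n,n+n^{1-\varepsilon}]$ satisfies $h\le\delta_k\le4h$.
3. $\limsup_n\pm\bar N_n/\phi(n)=1$ for either sign.
4. For either sign and all large $Y$, some $n\in[Y,Y^{1+\varepsilon}]$ satisfies $\pm\bar N_k\ge(1-\varepsilon)\phi(k)$ for all $k\in(n,n+n^{1-\varepsilon}]$.

Work on a compact slope interval with left endpoint $a_->2$. A *cylinder* of generation $n$ is a maximal open interval of slopes on which $\bar N_0,\dots,\bar N_n$ are constant. On it, as noted in Ref. [5],

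$$\partial_a\bar y_n=a^{n-1}\sum_{i<n}a^{-i}\bar y_i\asymp a^n.$$

Cylinders are therefore exponentially short, and $a^n$ varies on each by a bounded factor. Give a cylinder $\omega$ the weight $w(\omega)=\sup_\omega a^{-n}$, and call it *full* if $\bar y_n$ maps it onto the interior of $I$. Always $|\omega|\le Cw(\omega)$, and full cylinders satisfy $|\omega|\ge cw(\omega)$.

By monotonicity, each cylinder has at most two children that are not full. The total weight $Z_n$ of generation $n$ thus obeys $Z_{n+1}\le C+(2/a_-)Z_n$, so it is bounded. It follows that $\{a:\delta_n\le h\}$ has measure $O(h)$. The Borel–Cantelli lemma gives property 1, and hence condition (23).

For property 2, it suffices to hit $[h,2h]$ for dyadic $h\in[n^{-1+2\varepsilon},\frac14]$. Call a cylinder of generation $l$ *short* if $|\omega|<l^{-2}w(\omega)$. These have total length $O(l^{-2})$, so almost every slope lies in only finitely many of them.

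Divide $(n,n+n^{1-\varepsilon}]$ into blocks of length $2M$, where $M=\lceil C_1\ln n\rceil$ and $C_1$ is large. Let $\omega$ be a cylinder that is not short at the start $l$ of a block. Its descendants that are never full during the next $M$ steps have total length at most $C(2/a_-)^Mw(\omega)\le|\omega|/2$. The rest is a disjoint union of full cylinders of generations $k\in(l,l+M]$. On each, a fraction at least $ch$ has $\delta_k$ in the middle third of $[h,2h]$.

On a cylinder of generation $l+2M$, $\delta_k$ varies by at most $Ca_-^{-M}<h/3$. Thus a fraction at least $ch$ of $\omega$ consists of such cylinders that hit the target throughout. Repeating this block by block, the slopes that avoid both short cylinders and the target have measure at most

$$C(1-ch)^{\lfloor n^{1-\varepsilon}/2M\rfloor}\le C\exp(-cn^\varepsilon/\ln n).$$

This is summable over $n$ and the $O(\ln n)$ values of $h$, which proves property 2.

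For properties 3 and 4, we use the following case of the main theorem in Sec. 2 of Ref. [9]. Let $f_a$ be a smooth family of piecewise expanding interval maps with a fixed number of branches, each having a unique invariant density of full support. Let $z(a)$ be a smooth curve whose orbit at $a=a_*$ avoids the branch endpoints. Assume that:

- at $a_*$, the derivative $\partial_a[f_a^n(z(a))]$ is comparable in modulus to $(f_a^n)'(z(a))$, uniformly in $n$;
- $f_{a_*}$ is mixing, and nearby maps satisfy a uniform Lasota–Yorke inequality in variation norm;
- the sum over generation-$n$ cylinders of $1/\sup|\partial_a[f_a^n(z(a))]|$ is bounded.

Take a Lipschitz observable with positive asymptotic variance. Center its Birkhoff sums along $z(a)$ and normalize that variance to 1. For $a$ uniform in a small right neighborhood of $a_*$, these sums can be coupled to a standard Brownian motion $B(n)$, with almost sure error $O(n^\theta)$ for any $\theta>2/5$.

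We take $f_a(y)=ay$ modulo 1 and $z(a)=\bar y_1$, excluding the countably many $a_*$ at which some $\delta_n$ vanishes. The first and third conditions were just verified. The Lasota–Yorke inequality follows from Eq. (11). Mixing and full support hold because an iterated interval retains a piece growing by a factor at least $a/2$ until it covers a cell.

Since $\bar N_n=(a-1)\sum_{i<n}\bar y_i+O(1)$ and $D_0>0$, the theorem gives

$$\bar N_n/\sqrt{2D_0}=B(n)+o(\sqrt n).$$

Countably many of these neighborhoods cover almost every slope. Property 3 now follows from the law of the iterated logarithm.

For property 4, take $\varepsilon'$ small and an integer $q$ large. The events

$$B(q^i)-B(q^{i-1})\ge\sqrt{2(1-\varepsilon')(q^i-q^{i-1})\ln i}$$

are independent, with probabilities at least $i^{-1+\varepsilon'/2}$ for large $i$. The probability that none occurs for $i_0\le i\le(1+\varepsilon/2)i_0$ is at most $\exp(-ci_0^{\varepsilon'/2})$, which is summable. Choose $n=q^i$ for an event that occurs. By the law of the iterated logarithm, $B(q^{i-1})$ has relative size $O(q^{-1/2})$. Brownian increments over $(n,n+n^{1-\varepsilon}]$ are almost surely $o(\sqrt n)$. This proves property 4, the other sign following by symmetry.

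We now finish (B) and (C). Property 1 gives $j\le(1+o(1))\log_ak$, while

$$d\,\phi(k)\,\phi(\log_ak)\sim\frac{4D_0}{\ln a}\,\Gamma(d).$$

By property 3, the error in Eq. (26) is $o(\Gamma(d))$. Equation (25) allows us to use Eq. (26) with $X=\zeta$ for $D$, and with $X=\xi_0$ for $D_{\rm app}$. Since $0\le E|\zeta-v|-v\le E|\zeta|$, this gives the upper bounds in Eqs. (6) and (7).

For the lower bounds, fix $v\in(0,\Lambda]$ and a sign. Choose an arbitrarily large $j'$ with $\bar N_{j'}\ge(1-\varepsilon)\phi(j')$. Apply property 4 with $Y=a^{j'/(1-2\varepsilon)}$, and then property 2 with $h=a^{-j'}$. We obtain $k$ such that

$$\delta_k\asymp a^{-j'},\qquad \pm\bar N_k\ge(1-\varepsilon)\phi(k),\qquad j'\ge(1-3\varepsilon)\log_ak.$$

Define $d$ by $s_k=\delta_k/v$.

We must check that $k$ is the *first* time with $\delta_k\le\Lambda s_k$. If an earlier $i\ge1$ had this property, condition (23) would give $k-i=O(\ln k)$. Since $s_k$ is at most a negative power of $k$, it would follow that $\delta_l>2\Lambda s_k$ for $1\le l\le k-i$. The orbit of $\bar y_i$ would then stay within $\Lambda s_k$ of $\pm\bar y_l$ for these $l$. This gives $\delta_k>\Lambda s_k$, a contradiction.

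Equation (26) therefore applies with these $k$ and $v$, and with $j=j'+O(1)$. Letting $\varepsilon\to0$ and optimizing over $v$ proves the equalities in Eqs. (6) and (7). Values $v>\Lambda$ contribute nothing to Eq. (7).

It remains to check that the constant in Eq. (7) is positive. For noisy slopes, $\zeta$ is a combination of the $\xi_n$ with weights summing to 1. Some weight is negative, because otherwise $\bar N_n$ would be nondecreasing, contrary to property 3. Hence $\zeta$ exceeds $v=\operatorname{ess\,sup}\xi_0$ with positive probability. At this $v$, we have $E|\zeta-v|>v=E|\xi_0-v|$. This completes (B) and (C).

We finally compare Eq. (4) with the random walk value $D_{\rm rw}=E(a_0-1)^2/24$ of Ref. [3]. Let $a$ be large, with $d\le a/2$ and $|b_n|\le1$, and put $\alpha=Ea_0^2$. In the numerator of Eq. (4), all terms other than $n=1,2$ contribute $O(1)$ in total. Insert $m_1=a_0/2+b_0-y_1-\frac12$ and $m_2=a_0/2+a_1y_1+O(1)$. The series becomes

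$$\frac{(1+r)\alpha}8-\frac{3a}8+\frac{3a}2Ey_1^2+\alpha E[y_1^3/a_0]+O(1).$$

The denominator is $\frac12+E[y_1/a_0]+O(a^{-2})$. Uniformly in the noise, therefore,

$$D-D_{\rm rw}=aE\Big[\frac{y_1^2}2-\frac1{24}\Big]+\alpha E\Big[\frac1{a_0}\Big(\frac{y_1^3}3-\frac{y_1}{12}\Big)\Big]+O(1). \tag{27}$$

Both polynomials in $y_1$ have mean zero over a cell. For uniform noisy slopes, integration by parts gives $D-D_{\rm rw}=O(a/d)$, so the deterministic oscillations of size $a$ are damped. For dichotomous noisy slopes with integer $a$ and $d$, the difference remains $a/12+O(1)$ if $a+d$ is odd and $-a/24+O(1)$ if it is even. For large slopes, this proves the contrast between the two distributions observed in Ref. [3].

We close with three remarks.

(1) Result (A) allows contracting slopes. For uniform noisy slopes at $a=7$, one has $r=(2d)^{-1}\ln[(7+d)/(7-d)]<\frac12$ throughout $0<d\le6.9$. Diffusion thus remains normal for $6<d\le6.9$, although the simulations of Ref. [3] suggested that it ceases once $a-d<1$. We make no claim for $r\ge\frac12$, where random switching to contracting maps can produce anomalous diffusion [14].

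(2) Our results concern definition (2), which is also the definition in Ref. [3]. The simulations of noisy shifts there subtract the center of mass of each noise realization. At integer slopes, each map preserves the uniform density modulo 1, so this subtraction lowers $D$ by exactly $d^2E\eta_0^2/2$. Equations (9) and (10) are unaffected. We have not treated that convention at other slopes.

(3) Equations (6) and (7) describe extreme values as $d\to0$. They are compatible with the good numerical agreement of Eq. (3) at the noise levels simulated in Ref. [3]. In particular, for noisy slopes at even integers, $\zeta=\xi_0$ and Eq. (3) coincides with the corrected average (8).
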